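\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\1}{\mathbf 1}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asymptotics of the likelihood ratio for the number of classes in the Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of classes of a \textit{stochastic block model} (SBM) is commonly chosen by comparing maximized likelihoods. This paper determines how much likelihood is gained by fitting $Q$ classes to a dense graph with $n$ vertices and $Q^*<Q$ true classes. The log-likelihood ratio equals $c\log n+O(\log\log n)$ in probability, where $c=(Q-Q^*)(Q+1)/2-1$ for \textit{directed} graphs and $c=(Q-Q^*)(Q+3)/4-1$ for \textit{undirected} ones. This is proved for every pair $(Q^*,Q)$ except one in the directed case and three in the undirected case. For these four pairs the order $\log n$ is established and $c$ is a lower bound on the constant. The upper bound rests on a maximal inequality for arbitrary mixtures of product Bernoulli distributions.
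\end{abstract}

\section{Introduction}

A large network is often summarized by grouping vertices that connect in the same way. The \textit{stochastic block model} (SBM) of \citet{HLL} turns this task into a mixture problem: each vertex carries a hidden label, and the probability of an edge depends only on the labels of its ends. \citet{DPR} made the model usable on large graphs through a variational approximation of its likelihood.

When the number of classes is known, likelihood inference is well understood. \citet{CDP} proved the consistency of maximum-likelihood and variational estimators of the connectivities, and \citet{BCCZ} obtained asymptotic normality and a $\chi^2$ limit for the likelihood ratio. The first of these papers closes with the question of choosing the number of classes from the data. Any answer based on likelihoods, by testing or by penalization, depends on one quantity: \emph{the log-likelihood ratio $\LR_n$ between a model with $Q$ classes and the true model with $Q^*<Q$ classes}.

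For mixtures of independent observations, two behaviors of this ratio are classical.
\begin{enumerate}
\item With a compact parameter set and regular components, it converges in distribution \citep{DG}.
\item For two Gaussian components with an unbounded mean, it diverges \citep{Har}, at rate $\log\log n$ \citep{BCh,LS}.
\end{enumerate}
For SBM, only upper bounds seem to be known, all of them for undirected graphs. In the dense case \citet{WB} obtain $O_P(n^{3/2})$, and $O_P(n)$ under an additional assumption; see also \citet{HQYZ}. The coding inequality of \citet{CL} gives $\frac12\{Q(Q+2)-1\}\log n+O_P(1)$. Recently \citet{CLM} proved that a penalty of order $Q^3\log n$ is strongly consistent, with no bound on $Q$ and also for sparse graphs. These results do not say whether $\LR_n$ diverges at all. Tests with a known null distribution, such as that of \citet{Lei}, use eigenvalues instead.

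\medskip

The present paper gives the \emph{exact first-order asymptotics} of $\LR_n$ in dense SBM, with a remainder of order $\log\log n$, apart from four small cases where the constant is only bracketed. Neither classical behavior occurs. The ratio grows like $\log n$, and the constant depends on $Q^*$ and $Q$ only. It is not proportional to the number of additional parameters: some count for $1/2$, others for $1/4$, and $1$ is subtracted from the total.

The lower bound shows that a typical graph contains spurious classes of size about $n/\log n$ whose fit almost exactly pays for their entropy. We count them by a truncated second moment argument. This method has been used for hidden dense submatrices \citep{BI,AV}, and truncation by the weight of a cluster of labelings is familiar from the study of condensation \citep{Bap}. Here a log-weight made of terms of order $n^{1-o(1)}$ must be located to within $\log\log n$. The upper bound has to cover all parameters, including those near detection thresholds, where the likelihood has no known usable expression. It relies instead on the convexity of the log-likelihood \emph{in the data}. We combine the net used to approximate convex bodies \citep{Dud,BrI}, in the parametrization of \citet{Min}, with a replacement argument of Lindeberg type \citep{Cha}.

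Section~\ref{sec.model} describes the model and the assumptions. The main result and the maximal inequality are stated in Section~\ref{sec.LR}. Section~\ref{sec.choice} draws consequences for the choice of the number of classes, and Section~\ref{sec.concl} lists open questions. Long proofs are given in the appendices.

\section{Model definition and assumptions}\label{sec.model}

\subsection{Stochastic Block Model (SBM)}

Let $\cE$ be the set of pairs $e=(i,j)$ of distinct vertices in $\{1,\dots,n\}$. Pairs are ordered for directed graphs. For undirected graphs they are unordered, and every connectivity matrix and every array indexed by $\cE$ is symmetric.

In SBM with $Q$ classes and parameter $\theta=(\alpha,\pi)$, the labels $Z_1,\dots,Z_n$ are independent with distribution $\alpha$ on $\{1,\dots,Q\}$. Given the labels, the variables $X_{ij}$, $(i,j)\in\cE$, are independent Bernoulli variables with parameters $\pi_{Z_iZ_j}$. With $P_\alpha(z)=\prod_i\alpha_{z_i}$, the complete likelihood and the log-likelihood are
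\[
P_\theta(X,z)=P_\alpha(z)\prod_{(i,j)\in\cE}\pi_{z_iz_j}^{X_{ij}}(1-\pi_{z_iz_j})^{1-X_{ij}},\qquad
\cL(X;\theta)=\log\sum_zP_\theta(X,z).
\]
Only $X$ is observed. It is generated with $Q^*$ classes and a parameter $\theta^*=(\alpha^*,\pi^*)$ that does not depend on $n$.

\subsection{Assumptions}

\begin{assum}[A1]
For every $a\ne a'$ there is $b$ such that $\pi^*_{ab}\ne\pi^*_{a'b}$ or $\pi^*_{ba}\ne\pi^*_{ba'}$.
\end{assum}
\begin{assum}[A2]
For some fixed $\zeta>0$, all entries of $\pi^*$ belong to $(\zeta,1-\zeta)$. The parameter set $\Theta_Q$ consists of all $(\alpha,\pi)$ with $Q$ classes such that the entries of $\pi$ belong to $[\zeta,1-\zeta]$.
\end{assum}
\begin{assum}[A3]
Every $\alpha^*_a$ is positive.
\end{assum}
Assumptions (A1) and (A3) say that $Q^*$ is the true number of classes. Assumption (A2) is close to that of \citet{CDP}, and $\zeta$ may be arbitrarily small. No constraint is put on the fitted proportions. For fixed $Q$, set
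\[
\widehat\cL_Q=\sup_{\theta\in\Theta_Q}\cL(X;\theta),\qquad \LR_n=\widehat\cL_Q-\widehat\cL_{Q^*}.
\]

\subsection{Conditional likelihood ratios}

Let $z^*$ be the true labels, $C_a$ the true classes and $n_a=|C_a|$. Put $\widehat P(z)=\sup_\alpha P_\alpha(z)$. With probability tending to one,
\begin{equation}\label{zstar}
n_a\ge n\alpha_a^*/2\ \text{ for all }a,\qquad \widehat P(z^*)\le P_{\alpha^*}(z^*)\log n .
\end{equation}
We work under the conditional distribution $P^*$ given such a $z^*$, with expectation $\E^*$. All estimates are uniform in $z^*$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. We write $f\lesssim g$ if $f\le g\log^Cn$ for large $n$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$.

Set $p_e=\pi^*_{z_i^*z_j^*}$, $v_e=p_e(1-p_e)$, $Y_e=X_e-p_e$ and $Y_{ii}=0$. For arrays indexed by $\cE$, let $\ip\Delta{\Delta'}=\sum_e\Delta_e\Delta'_e/v_e$. The associated norm $\|\cdot\|$ is equivalent to the Euclidean norm, and $\|\cdot\|_4$, $\|\cdot\|_\infty$ are the usual norms. Let $P_\Delta$ be the product Bernoulli distribution with parameters $p_e+\Delta_e$, and $\cR(\Delta)=dP_\Delta/dP^*$. As long as these parameters lie in $[\zeta/2,1-\zeta/2]$,
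\begin{equation}\label{expand}
\log\cR(\Delta)=\sum_e\lambda_eY_e-\Big(\tfrac12+O(\|\Delta\|_\infty)\Big)\|\Delta\|^2,\qquad \lambda_e=\Delta_e/v_e+O(\Delta_e^2),
\end{equation}
where $\lambda_e=\operatorname{logit}(p_e+\Delta_e)-\operatorname{logit}p_e$ and the second term is deterministic. Moreover
\begin{equation}\label{two}
\E^*[\cR(\Delta)\cR(\Delta')]=\prod_e(1+\Delta_e\Delta_e'/v_e)\le e^{\ip\Delta{\Delta'}}.
\end{equation}

Besides Hoeffding's inequality, three standard bounds are used. If $S$ is a sum of independent centered variables bounded by $b$, with variance at most $\sigma^2$, the inequalities of Bernstein and Bennett give \citep{BLM}
\[
P(S\ge\sqrt{2\sigma^2u}+bu)\le e^{-u},\qquad P(S\ge u)\le\exp\Big\{-\frac u{2b}\log\Big(1+\frac{bu}{\sigma^2}\Big)\Big\}.
\]
The first also holds for a centered hypergeometric variable, with $b=1$ and $\sigma^2$ its mean before centering \citep{Hoe}. If $\xi$ has independent centered coordinates bounded by $1$ and the matrix $\mathbf A$ has zero diagonal, the Hanson--Wright inequality \citep{RV} reads
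\[
P(|\xi^t\mathbf A\xi|\ge u)\le2\exp\{-c\min(u^2/\|\mathbf A\|_F^2,\ u/\|\mathbf A\|_{op})\}.
\]

\section{Likelihood ratio in overfitted SBM}\label{sec.LR}

\subsection{Main asymptotic result}

Let $r=Q-Q^*\ge1$. Splitting true classes so as to obtain $r$ more classes creates three kinds of parameters. There are $r$ proportions, $d_1$ \emph{degree effects} between a new class and a true class, and $d_2$ \emph{interactions} between new classes:
\[
(d_1,d_2)=(2rQ^*,\,r^2)\ \text{ (directed)},\qquad (d_1,d_2)=(rQ^*,\,r(r+1)/2)\ \text{ (undirected)}.
\]
Define
\[
\kappa=\frac{r+d_2}2+\frac{d_1}4=
\begin{cases}(Q-Q^*)(Q+1)/2&\text{(directed)},\\ (Q-Q^*)(Q+3)/4&\text{(undirected)}.\end{cases}
\]
Call $(Q^*,Q)$ \emph{exceptional} if $r=1$ and $d_1\le3$. The exceptional pairs are $(1,2)$ for directed graphs, and $(1,2)$, $(2,3)$, $(3,4)$ for undirected graphs. Put $\varepsilon_*=(4-d_1)/8$ for these, and $\varepsilon_*=0$ otherwise.

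\begin{thm}\label{thm.main}
Assume (A1)--(A3) and let $Q>Q^*$. There is a constant $C$ such that, with probability tending to one,
\[
(\kappa-1)\log n-C\log\log n\ \le\ \LR_n\ \le\ (\kappa-1+\varepsilon_*)\log n+C\log\log n .
\]
In particular, $\LR_n/\log n\to\kappa-1$ in probability for every non-exceptional pair.
\end{thm}

\begin{ex}[Erd\H os--R\'enyi graph]
If three classes are fitted to an undirected graph with no structure, then $\LR_n\sim2\log n$. The bound of \citet{CL} is $7\log n$.
\end{ex}
\begin{ex}[One class too many]
For $Q=Q^*+1$, one has $2\LR_n\sim Q^*\log n$ for directed graphs with $Q^*\ge2$, and $2\LR_n\sim(Q^*/2)\log n$ for undirected graphs with $Q^*\ge4$.
\end{ex}

The constant has the following heuristic reading. A spurious partition can fit the noise by about $\sqrt n$ standard deviations. Each interaction, like each proportion, thus has about $n^{1/2}$ distinguishable values. A degree effect has only $n^{1/4}$, since a larger effect would inflate the variance of the degrees. This gives $n^\kappa$ candidate parameters. Only a fraction $n^{-1/2}$ of them lie on the surface where fit and entropy balance. On that surface the log-weight of a partition fluctuates on the scale $\sqrt n$, which costs a second factor $n^{-1/2}$, as in the random energy model of \citet{Der}.

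\subsection{A maximal inequality for mixtures}

A union bound over the candidates gives $\kappa$. The remaining factor $n$ is gained through the next result, which does not use the block structure.

Let $\Pi$ be any probability on a finite set, and $\mathcal B\subset\R^D$ a box with sides between $1$ and $n$. For each $z$, let $y\mapsto\Delta(z,y)$ be affine with $\|\partial\Delta/\partial y_j\|\le C_0$, and put
\[
L_y=\sum_z\Pi(z)\,\cR(\Delta(z,y)).
\]
Assume there is $\Gamma\ge1$ such that, for all $z$ and all $y,y'$ within sup-distance $1$ of $\mathcal B$,
\begin{equation}\label{M}
\|\Delta(z,y)\|_\infty\le\frac1{\log n},\qquad\|\Delta(z,y)\|_4\le\Gamma,\qquad\|\Delta(z,y)-\Delta(z,y')\|_4\le(\Gamma\log n)^{-3}.
\end{equation}

\begin{thm}\label{thm.max}
Assume \eqref{M}, and that $\mathcal B$ is a cube of side $\rho$ in dimension $D\le3$. There is $C=C(\zeta,C_0)$ such that, for $n\ge C$ and every $\Lambda\ge1$,
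\[
P^*\Big(\max_{y\in\mathcal B\cap\mathbb Z^D}L_y\ge\Lambda\Big)\le\frac{\rho^{(D-1)/2}\log^Cn}\Lambda .
\]
\end{thm}
The proof is in Appendix~\ref{app.max}. For $D=3$, Markov's inequality and a union bound would give $\rho^3$ in place of $\rho$. Nothing is assumed about $\Pi$, so the result also applies at a phase transition of the posterior distribution.

\subsection{Upper and lower bounds}

Theorem~\ref{thm.main} follows from two estimates on $U_n(Q)=e^{\widehat\cL_Q}/P_{\theta^*}(X,z^*)$.

\begin{prop}\label{prop.up}
Under (A1)--(A3), with $P^*$-probability tending to one,
\[
U_n(Q)\le e^{-cn}\ \text{ if }Q<Q^*,\qquad U_n(Q^*)\lesssim1,\qquad U_n(Q)\lesssim n^{\kappa-1+\varepsilon_*}\ \text{ if }Q>Q^*.
\]
\end{prop}
\begin{prop}\label{prop.low}
Under (A1)--(A3), if $Q>Q^*$ then $n^{\kappa-1}\lesssim U_n(Q)$ with $P^*$-probability tending to one.
\end{prop}
They are proved in Appendices~\ref{app.up} and~\ref{app.low}.

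\begin{proof}[Proof of Theorem~\ref{thm.main}]
One has $\LR_n=\log U_n(Q)-\log U_n(Q^*)$ and $U_n(Q^*)\ge1$. Both propositions are uniform over the $z^*$ satisfying \eqref{zstar}, so the conditioning can be removed.
\end{proof}

\section{Choice of the number of classes}\label{sec.choice}

\subsection{Likelihood ratio test}

By Theorem~\ref{thm.main}, a test of $Q^*$ against $Q$ classes with a critical value $o(\log n)$, for instance a $\chi^2$ quantile, rejects a true null hypothesis with probability tending to one. With the critical value $c\log n$, this probability tends to one if $c<\kappa-1$ and to zero if $c>\kappa-1+\varepsilon_*$. The threshold involves no unknown parameter.

\subsection{Penalized likelihood and variational criteria}

Fix $Q_{\max}\ge Q^*$ and constants $c_1,\dots,c_{Q_{\max}}$. Let $\widehat Q$ maximize $\widehat\cL_Q-c_Q\log n$ over $Q\le Q_{\max}$. Define $\widetilde Q$ in the same way from the variational criterion
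\[
\widehat{\mathcal J}_Q=\sup_{\theta\in\Theta_Q}\ \sup_{\mathcal D}\big\{\cL(X;\theta)-\mathrm{KL}\big(\mathcal D,P_\theta(Z=\cdot\mid X)\big)\big\},
\]
where $\mathcal D$ ranges over product distributions on the labels and $\mathrm{KL}$ is the Kullback--Leibler divergence.

\begin{cor}
Assume (A1)--(A3), and let $\kappa$ and $\varepsilon_*$ refer to the pair $(Q^*,Q)$.
\begin{enumerate}
\item If $c_Q-c_{Q^*}>\kappa-1+\varepsilon_*$ for every $Q^*<Q\le Q_{\max}$, then $\widehat Q=\widetilde Q=Q^*$ with probability tending to one.
\item If $c_Q-c_{Q^*}<\kappa-1$ for one such $Q$, then $\widehat Q>Q^*$ with probability tending to one.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly $\widehat{\mathcal J}_Q\le\widehat\cL_Q$. The choice $\theta=\theta^*$, $\mathcal D=\delta_{z^*}$ gives $\widehat{\mathcal J}_{Q^*}\ge\log P_{\theta^*}(X,z^*)$. Proposition~\ref{prop.up} then excludes every $Q<Q^*$ in both cases, and every $Q>Q^*$ in the first. In the second case, Theorem~\ref{thm.main} shows that some $Q>Q^*$ is preferred to $Q^*$.
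\end{proof}

\section{Conclusion}\label{sec.concl}

The likelihood ratio for the number of classes in dense SBM diverges at rate $\log n$, with an explicit constant that is free of the true parameter. For each non-exceptional pair $(Q^*,Q)$, this constant is the boundary between penalties that prevent overestimation and penalties that do not.

Several questions remain. For the four exceptional pairs we expect the lower bound to be the limit, but we have not proved it. Our maximal inequality gains in the connectivity parameters only, and these models have too few of them. The coefficient of $\log\log n$ and a limit distribution, both needed for a test of prescribed level, are unknown. So are the exact constant for the variational criterion and the behavior in sparse graphs.

\appendix

\section{Proof of Theorem~\ref{thm.max}}\label{app.max}

\subsection{Preliminaries}

The two lemmas below hold for any box satisfying \eqref{M}, in any fixed dimension $D$. Let $y_0$ be the center of $\mathcal B$, $\mathcal G=\mathcal B\cap\mathbb Z^D$ and $m=\log n$. In this appendix and the next, $\theta$ denotes a point of $\mathcal G$.

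Wherever the Bernoulli parameters lie in $[\zeta/2,1-\zeta/2]$, the Hessian of $y\mapsto\log\cR(\Delta(z,y))$ is bounded below. Sums of log-convex functions are log-convex, so
\begin{equation}\label{semi}
y\mapsto\log L_y+C|y|^2\quad\text{is convex}.
\end{equation}
Each $\log\cR(\Delta)$ is also an affine function of $X$. Extending it to $\R^\cE$ turns $\log L_\theta$ into a convex function $\ell_\theta(\mathbf x)$ of $\mathbf x\in\R^\cE$. The \emph{posterior at $(\theta,\mathbf x)$} is the probability proportional to $\Pi(z')\cR(\Delta(z',\theta))(\mathbf x)$. For a level $x\ge0$, put
\[
\varpi_\theta(\mathbf x)=\frac{e^{m\ell_\theta(\mathbf x)}}{\sum_{\theta'\in\mathcal G}e^{m\ell_{\theta'}(\mathbf x)}},\qquad
\Phi_\theta(\mathbf x)=\frac{\varpi_\theta(\mathbf x)}{\cosh(\ell_\theta(\mathbf x)-x)}.
\]

We now build a substitute for $P_{\Delta(z,y)}$ that is affine in $y$. Draw $z\sim\Pi$, and then $X^0$ with independent Bernoulli entries of parameters $q_e=p_e+\Delta_e(z,y_0)$. Define
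\[
\omega_e=\frac{X_e^0}{2q_e}+\frac{1-X^0_e}{2(1-q_e)},\qquad X_e(y)=X_e^0+\omega_e\{\Delta_e(z,y)-\Delta_e(z,y_0)\},
\]
\[
\mathcal I=\sum_{\theta\in\mathcal G}\int_{|y-\theta|_\infty\le1}\Phi_\theta(X(y))\,dy .
\]

\subsection{Reduction to an affine family}

\begin{lem}\label{lem.lind}
$P^*(x\le\max_\theta\ell_\theta(X)\le x+1)\le Ce^{-x}\,\E\,\mathcal I$.
\end{lem}
\begin{proof}
Since $|\mathcal G|\le(n+1)^D$, on this event the points with $\ell_\theta<x-2D$ have total weight $\varpi$ at most $1/2$. The indicator of the event is therefore at most $Ce^{-x}\sum_\theta L_\theta\Phi_\theta(X)$. By \eqref{semi} and Jensen's inequality, $L_\theta\le C\int_{|y-\theta|_\infty\le1}L_y\,dy$. After a change of measure, it is enough to prove for fixed $z,\theta,y$ that
\begin{equation}\label{swap}
\int\Phi_\theta\,dP_{\Delta(z,y)}\le C\,\E[\Phi_\theta(X(y))\mid z].
\end{equation}

Let $\delta=\Delta(z,y)-\Delta(z,y_0)$. For a smooth $f$, the expectation of $f$ under the Bernoulli distribution with parameter $q_e+\delta_e$ differs from $\E f(X_e(y))$ by
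\[
\delta_e\big\{f(1)-f(0)-\tfrac12f'(0)-\tfrac12f'(1)\big\}+O(\delta_e^2\sup|f''|)=O\big(|\delta_e|\sup|f'''|+\delta_e^2\sup|f''|\big).
\]
Here the suprema are over $[-1,2]$, and we used the error bound of the trapezoidal rule.

Let $\nu_{\mathbf x}$ be the following distribution of $(\theta',z')$. With probability $1/2$ take $\theta'=\theta$, and otherwise draw $\theta'$ from $\varpi(\mathbf x)$. Then draw $z'$ from the posterior at $(\theta',\mathbf x)$. The derivatives of $\ell_{\theta'}$ in $\mathbf x_e$ are posterior cumulants of the slope $\lambda_e(z',\theta')$ in \eqref{expand}. The chain rule and H\"older's inequality give
\[
|\partial_e^j\Phi_\theta(\mathbf x)|\le Cm^j\,\Phi_\theta(\mathbf x)\,\nu_{\mathbf x}(|\lambda_e|^j),\qquad j\le3 .
\]
Since $m\|\lambda\|_\infty\le C$, moving one coordinate within $[-1,2]$ changes the right side by a bounded factor.

Now let each coordinate independently follow its distribution under $P_{\Delta(z,y)}$ with probability $\tau$, and that of $X_e(y)$ otherwise. Call $\mathbf x$ the resulting array and $F(\tau)=\E\Phi_\theta(\mathbf x)$. The derivative $F'$ is the sum over $e$ of the one-coordinate differences above. Hence
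\[
|F'(\tau)|\le C\,\E\Big[\Phi_\theta(\mathbf x)\,\nu_{\mathbf x}\Big(\sum_e\big(m^3|\delta_e||\lambda_e|^3+m^2\delta_e^2\lambda_e^2\big)\Big)\Big]\le CF(\tau),
\]
by H\"older's inequality and \eqref{M}. This proves \eqref{swap}.
\end{proof}

\subsection{Upper bounding $\mathcal I$}

Fix $z$ and $X^0$. The function $\ell(\theta,y)=\ell_\theta(X(y))$ is convex in $y$. Let $\gamma=\gamma(\theta,y)$ be its gradient, which satisfies $|\gamma|\le Cn$. Call a pair $(\theta,y)$ with $|y-\theta|_\infty\le1$ \emph{relevant} if $\Phi_\theta(X(y))\ge n^{-2D}$. The other pairs contribute at most $1$ to $\mathcal I$. A relevant pair satisfies
\begin{equation}\label{rel}
\ell(\theta,y)\ge x-Cm,\qquad\max_{\theta'}\ell(\theta',y)\le x+Cm .
\end{equation}

\begin{lem}\label{lem.geo}
Suppose the sides of $\mathcal B$ in directions $2,\dots,D$ are at most $a$. For $g\ge1$ and $G\ge0$, the relevant pairs such that $g\le1+|\gamma_1|\le2g$ and $|\gamma_j|\le G$ for $j\ge2$ contribute $\lesssim g^{-1}(1+aG)^{(D-1)/2}$ to $\mathcal I$.
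\end{lem}
\begin{proof}
We may assume $aG\ge1$. When $|\gamma_1|<n^{-2}$, replace $\gamma_1$ by $n^{-2}$. Convexity still gives
\begin{equation}\label{cvx}
\ell(\theta,y')\ge\ell(\theta,y)+\gamma(\theta,y)\cdot(y'-y)-1/m .
\end{equation}
Split the pairs into $O(m)$ groups according to the sign and dyadic size of $\gamma_1$. It suffices to treat one group, say $\beta\le\gamma_1\le2\beta$. Write $y=(y_1,w)$ and $(\beta/\gamma_1)\gamma=(\beta,\xi)$. For two pairs of the group, \eqref{rel} and \eqref{cvx} yield
\begin{equation}\label{supp}
\beta(y_1'-y_1)+\xi\cdot(w'-w)\le Cm .
\end{equation}
Adding the inequality with the roles exchanged gives $(\xi-\xi')\cdot(w-w')\ge-Cm$.

Put $\mathbf u=\sqrt{G/a}\,w$ and $\mathbf v=\sqrt{a/G}\,\xi$. Their sum ranges over a cube of side $C\sqrt{aG}$ in $\R^{D-1}$. If $\mathbf u+\mathbf v$ and $\mathbf u'+\mathbf v'$ lie in the same unit cube, then
\[
|\mathbf u-\mathbf u'|^2+|\mathbf v-\mathbf v'|^2\le D-2(\mathbf u-\mathbf u')\cdot(\mathbf v-\mathbf v')\le Cm .
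\]
Classify the pairs by the cubes of side $1/m$ that contain $\mathbf u$ and $\mathbf v$. The last display shows that $\lesssim(aG)^{(D-1)/2}$ classes are nonempty.

In each class choose one value $\xi_0$ of $\xi$, and put $\varphi(y)=\beta y_1+\xi_0\cdot w$. Within the class, the left side of \eqref{supp} equals $\varphi(y')-\varphi(y)+O(m^{-2})$. So $\varphi$ varies by at most $Cm$, and so does $\ell(\theta,y)$ by \eqref{rel}. Cut each class into $O(m^4)$ \emph{cells} on which both vary by at most $1/m$. For two pairs in one cell, \eqref{cvx} gives
\[
\ell(\theta',y)\ge\ell(\theta',y')-C/m\ge\ell(\theta,y)-C/m .
\]
If $N$ distinct points $\theta'$ occur in the cell, it follows that $\Phi_\theta\le\varpi_\theta\le C/N$ on the cell. For each of these $N$ points, $y$ lies in a cube of side $2$ and in a slab on which $\varphi$ varies by $1/m$. This set has volume at most $C\min(1,1/\beta)\le C/g$. Every cell therefore contributes at most $C/g$.
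\end{proof}

\subsection{Conclusion}

Split the relevant pairs according to which coordinate of $\gamma$ is largest in absolute value, and to the dyadic size $g$ of $1+|\gamma|_\infty$. Apply Lemma~\ref{lem.geo} with that coordinate first, $a=\rho$ and $G=2g$. Since $D\le3$, it gives $\mathcal I\lesssim\rho^{(D-1)/2}$. It remains to sum Lemma~\ref{lem.lind} over $x=\log\Lambda+j$, $j\ge0$.\qed

\section{Proof of Proposition~\ref{prop.up}}\label{app.up}

\subsection{Preliminaries}

For a nonempty set $A$ of vertices, let
\[
T_A=|A|^{-1}\sum_j\ \sum_{i\ne i'\in A}Y_{ij}Y_{i'j}.
\]
This is a quadratic form in $(Y_e)$ with zero diagonal, operator norm $O(1)$ and squared Frobenius norm $O(n)$. Let $\Omega_n$ be the event that the following hold for $Y$ and for its transpose, for all sets $A,B$, vertices $i$ and true classes $a,b$:
\begin{align}
&\Big|\sum_{i\in A,\,j\in B}Y_{ij}\Big|\le\sqrt{|A||B|(|A|\vee|B|)}\,\log n,\label{G1}\\
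&\Big|\sum_{j\in C_b}Y_{ij}\Big|\le\sqrt n\log n,\qquad\Big|\sum_{i\in C_a,\,j\in C_b}Y_{ij}\Big|\le n\log n,\label{G2}\\
&T_A\le\sqrt{n|A|}\log^2n,\qquad T_{C_b}\le\sqrt n\log^2n.\label{G3}
\end{align}
There are at most $n^k$ sets of size $k$, so the Hoeffding and Hanson--Wright inequalities give $P^*(\Omega_n)\to1$.

A label vector $z\in\{1,\dots,Q\}^n$ is a \emph{refinement} if each of its classes lies in a true class. Its \emph{type} $\bk$ records the sizes $k_q$ of its nonempty classes and the true class containing each. In every true class, one largest fitted class is called \emph{main} and the others \emph{extra}. Main classes have at least $cn$ vertices. The quantity
\[
W_\bk=\sum_{z\text{ of type }\bk}\widehat P(z)/\widehat P(z^*)
\]
is a product of multinomial probabilities. By Stirling's formula,
\begin{equation}\label{W}
W_\bk\le C\prod_{q\text{ extra}}k_q^{-1/2}.
\end{equation}
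Write $\pi_z=(\pi_{z_iz_j})$, and let $L^\bk(\pi)$ be the average of $\cR(\pi_z-p)$ over the $z$ of type $\bk$. By \eqref{zstar},
\begin{equation}\label{split}
\frac{U_n(Q)}{\log n}\le\sum_{z\text{ not a refinement}}\frac{\widehat P(z)}{\widehat P(z^*)}\sup_\pi\cR(\pi_z-p)+\sum_\bk W_\bk\sup_\pi L^\bk(\pi).
\end{equation}

\subsection{Label vectors that mix true classes}

We show that the first sum in \eqref{split} is exponentially small; see \citet{WB} for a related reduction. Given $z$, choose a maximal family of $s\ge1$ disjoint pairs $\{i,i'\}$ with $z_i=z_{i'}$ and $z_i^*\ne z_{i'}^*$.

By (A1) and \eqref{G2}, on $\Omega_n$ the numbers of edges of $i$ and $i'$ to (or from) some true class differ by at least $cn$, with a sign determined by $z^*$. Under $P_{\pi_z-p}$ this difference has mean in $[-1,1]$. The signed sum of the $s$ differences involves at most $2sn$ edges, with coefficients at most $2$. Hoeffding's inequality gives $P_{\pi_z-p}(\Omega_n)\le e^{-csn}$ for every $\pi$. Restricting $\pi$ to a grid of mesh $n^{-2}$ costs a constant factor, so
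\[
\E^*\big[\1_{\Omega_n}\sup_\pi\cR(\pi_z-p)\big]\le n^Ce^{-csn}.
\]

The sum of $\widehat P(z)/\widehat P(z^*)$ over the $z$ with a given $s$ is at most $n^{Cs}$. This is clear if some true class is covered by the pairs, since then $s\ge cn$. Otherwise give each covered vertex the label of an uncovered vertex of its true class. By maximality the result is a refinement. It arises from at most $(nQ)^{2s}$ vectors $z$, each change of label alters $\widehat P$ by a factor at most $en$, and $\sum_\bk W_\bk\le n^C$.

The first sum in \eqref{split} thus has expectation at most $e^{-cn}$ on $\Omega_n$. This settles the case $Q<Q^*$, in which there is no refinement.

\subsection{Admissible parameters}

Fix a type $\bk$. For $z$ of this type and an extra class $q\subset C_a$, define vectors of $\R^n$ by
\[
u_q=k_q^{-1/2}\Big(\1_{\{z_i=q\}}-\frac{k_q}{n_a}\1_{\{i\in C_a\}}\Big)_i,\qquad f_b=n^{-1/2}\1_{C_b}.
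\]
They form a basis of the vectors that are constant on fitted classes. One has $u_q\perp f_b$, and their Gram matrix has eigenvalues in $[c,1]$. We parametrize $\pi$ by $y=(s,w,t)$ through
\begin{equation}\label{coord}
\pi_z-p=\Delta(z,y)=c_0\Big\{\sum_{q,l}s_{ql}\,u_qu_l^t+\sum_{q,b}\big(w^+_{qb}\,u_qf_b^t+w^-_{qb}\,f_bu_q^t\big)+\sum_{a,b}t_{ab}\,f_af_b^t\Big\}.
\end{equation}
For undirected graphs, $s$ and $t$ are symmetric and $w^+=w^-$. With $r$ extra classes, $s$ has $d_2$ free coordinates and $w$ has $d_1$. The constant $c_0$ is so small that moving $y$ by $1$ in sup-norm moves each entry of $\pi$ by at most $\zeta/2$.

Then $L^\bk(\pi)=L_y$, with $\Pi$ uniform on the type. By \eqref{semi}, $\sup_\pi L^\bk(\pi)$ is at most $C$ times the maximum of $L_y$ over the integer points whose $\pi$ has entries in $[\zeta/2,1-\zeta/2]$. There are at most $n^C$ of them.

Call $y$ \emph{admissible} if, coordinatewise,
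\begin{equation}\label{adm1}
s_{ql}^2\le(k_q\vee k_l)\log^3n,\qquad w^2\le\sqrt n\log^3n,\qquad t^2\le\log^3n,
\end{equation}
and if, when all fitted classes have at least three vertices,
\begin{equation}\label{adm2}
s_{ql}^2\le\sqrt{n(k_q\wedge k_l)}\,\log^3n .
\end{equation}

\begin{lem}\label{lem.adm}
If $y$ is not admissible, $P_{\Delta(z,y)}(\Omega_n)\le Ce^{-c\log^2n}$.
\end{lem}
\begin{proof}
Suppose that the probability is larger. Write $\Delta_{ql}$ for the value of $\Delta$ on the block $(q,l)$, for main and extra classes alike. Hoeffding's inequality with \eqref{G1} and \eqref{G2} forces
\begin{equation}\label{b1}
k_qk_l\Delta_{ql}^2\le C(k_q\vee k_l)\log^2n,\qquad|t_{ab}|\le C\log n .
\end{equation}
For a set $A$, let $\Sigma_A=|A|^{-1}\sum_j(\sum_{i\in A\setminus\{j\}}\Delta_{ij})^2$. Under $P_\Delta$, the mean of $T_A$ is
\[
\Sigma_A-|A|^{-1}\sum_{i\in A}\sum_{j\ne i}\Delta_{ij}^2 .
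\]
Expand $T_A$ in $Y-\Delta$. The linear part has coefficients of squared norm at most $C(\Sigma_A+n)$, and the quadratic part is controlled by Hanson--Wright. So $T_A$ is within $\sqrt{\Sigma_A+n}\log n$ of its mean, except with probability $Ce^{-c\log^2n}$.

For $A=C_b$ the mean is at least $\Sigma_A-C\log^2n$ by \eqref{b1}, and $\Sigma_A\ge c\sum_q(w^-_{qb})^2-C$ by \eqref{coord}. Then \eqref{G3} and its transpose give $w^2\le C\sqrt n\log^2n$. If $A$ is a fitted class $q$ with $k_q\ge3$, the mean is at least $\Sigma_A/2$, and $\Sigma_A\ge c\sum_lk_qk_l\Delta_{ql}^2$. So if all classes have at least three vertices,
\begin{equation}\label{b2}
k_qk_l\Delta_{ql}^2\le C\sqrt{n(k_q\wedge k_l)}\log^2n .
\end{equation}
Finally $c_0s_{ql}=\sqrt{k_qk_l}\,(\Delta_{ql}-\Delta_{q\bar l}-\Delta_{\bar ql}+\Delta_{\bar q\bar l})$, where $\bar q$ is the main class in the same true class as $q$. Thus \eqref{b1} and \eqref{b2} imply the bounds on $s$.
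\end{proof}

Non-admissible points therefore make a negligible contribution to the expectation of \eqref{split} on $\Omega_n$. Let $M_\bk$ be the maximum of $L_y$ over the remaining points, and $N_\bk$ the number of integer points of the admissible box. Then $\E^*M_\bk\le N_\bk$, and it remains to bound $\sum_\bk W_\bk M_\bk$. For $Q=Q^*$ there are boundedly many types and $N_\bk\lesssim1$, which proves $U_n(Q^*)\lesssim1$.

Let $Q>Q^*$. For a type with $r$ extra classes, \eqref{W} and \eqref{adm1} give
\begin{equation}\label{naive}
W_\bk N_\bk\lesssim n^{(d_2-r)/2+d_1/4}=n^{\kappa-r}.
\end{equation}
There are $O(n^r)$ such types. Those with an extra class of size at most $\log^{C_1}n$, for a large constant $C_1$, contribute $\lesssim n^{\kappa-1}$ in expectation. So do the types with fewer extra classes, because decreasing $r$ by one decreases $\kappa$ by more than one. We now consider only the other types. For them, $\|\Delta\|_\infty\le1/\log n$ on any fixed dilation of the admissible box. We look for numbers $b_\bk$ such that
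\begin{equation}\label{goal}
P^*(M_\bk\ge\Lambda)\le b_\bk/\Lambda\ \text{ for }\Lambda\ge1,\qquad\sum_\bk W_\bk b_\bk\lesssim n^{\kappa-1+\varepsilon_*}.
\end{equation}
We shall use $\|u_q\|_4^4\le C/k_q$ and $\|f_b\|_4^4\le1/n$.

\subsection{At least two extra classes}

Let $1,2$ be the two smallest extra classes, with $k_1\le k_2$. On twice the admissible box, \eqref{adm1} and \eqref{adm2} give $\|\Delta\|_4^4\lesssim n/k_2$. Moving $s_{11},s_{12},s_{22}$ by $O(\rho)$ moves $\Delta$ by $O(\rho/\sqrt{k_1})$ in $\|\cdot\|_4$. So \eqref{M} holds on cubes in these three coordinates whose side satisfies
\[
\rho^2=k_1(k_2/n)^{3/2}\log^{-C}n,
\]
provided $\rho\ge1$. The admissible integer points are covered by $CN_\bk/\rho^3$ such cubes, the other coordinates being fixed on each cube. Theorem~\ref{thm.max} allows $b_\bk\lesssim N_\bk/\rho^2$. If $\rho<1$, Markov's inequality gives the same bound.

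The range of $s_{12}$ improves \eqref{naive} by a factor $\sqrt{k_2/n}$. Hence $W_\bk b_\bk\lesssim n^{\kappa-r+1}/(k_1k_2)$, and summing over types proves \eqref{goal}.

\subsection{One extra class}

Let $k$ be its size, $u$ its vector and $d=d_1$. Here $\kappa-1=d/4$. On twice the admissible box,
\begin{equation}\label{norms}
\|\Delta\|_4\lesssim1,\qquad\|\Delta\|_\infty\lesssim k^{-1/2}.
\end{equation}
Let $C_2$ be a large constant.

\paragraph{First case: $k\le\sqrt n\log^{C_2}n$.}
Use cubes of side $\rho=\sqrt k\log^{-C}n\le n^{1/4}$ in $s$ and two coordinates of $w$. As before $b_\bk\lesssim N_\bk/k$, and the sum in \eqref{goal} is $\lesssim n^{d/4}$. If $d=1$, use $s$ alone. Then $b_\bk\lesssim N_\bk/\sqrt k$, and the sum is $\lesssim n^{1/2}\le n^{\kappa-1+\varepsilon_*}$.

\paragraph{Second case: $k>\sqrt n\log^{C_2}n$.}
Fix $t$, and cut the admissible box in $(s,w)$ into $\lesssim1$ boxes that satisfy \eqref{M} and have side at most $\sqrt k/\log n$ in $s$. On one of them we apply Lemmas~\ref{lem.lind} and~\ref{lem.geo}, with $s$ as first coordinate and $a\lesssim n^{1/4}$. Since $\mathcal I\le n^C$, events of negligible probability can be ignored.

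The gradient $\gamma$ is the posterior mean at $(\theta,X(y))$ of
\[
\gamma_j(z')=\sum_e\lambda_e(z',\theta)\,\omega_eB_e^j,\qquad B^j=\partial\Delta(z,y)/\partial y_j .
\]
Given $z$, the $\omega_e$ are independent and bounded, with mean one. Their coefficients have norm $\lesssim k^{-1/2}$ by \eqref{norms}, and there are at most $n^{k+C}$ pairs $(z',\theta)$. By Hoeffding's inequality, replacing $\omega$ by $1$ changes every $\gamma_j(z')$ by $\lesssim1$. Replacing $\lambda_e$ by $\Delta_e(z',\theta)/v_e$ costs $C\|\Delta\|_4^2\|B^j\|\lesssim1$, and adding the diagonal terms costs $O(1)$. Put $R=u(z)\cdot u(z')\in[-1,1]$. Since $v_e$ is constant on true blocks and $u\perp f_b$, we obtain for a constant $c_*>0$
\begin{equation}\label{grad}
|\gamma_1(z')-c_*\theta_1R^2|\lesssim1,\qquad|\gamma_j(z')|\lesssim n^{1/4}|R|+1\quad(j\ge2).
\end{equation}
We claim that at every relevant pair the posterior mean of $R^2$ satisfies
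\begin{equation}\label{R2}
\overline{R^2}\lesssim(1+|\gamma_1|)/\sqrt k .
\end{equation}
Let $c_1$ be a small constant. If $\theta_1^2\ge c_1k$, the claim follows from \eqref{grad}. Otherwise put
\[
\Xi(R)=Cc_1kR^2+(\sqrt n\,|R|+\sqrt k)\log^Cn,
\]
where $C$ depends on neither $c_1$ nor $C_2$. By \eqref{grad}, passing from $X^0$ to $X(y)$ increases $\log\cR(\Delta(z',\theta))$ by at most $\Xi(R)$. By \eqref{two} and the same orthogonality, $\E[\cR(\Delta(z',\theta))(X^0)\mid z]\le e^{\Xi(R)}$.

Under $\Pi$, $kR$ is a centered hypergeometric variable, so $\Pi(|R|\ge h)\le2\exp\{-c\min(nh^2,kh)\}$. For $k^{-1/4}\log^{C_2}n\le h\le1$, this minimum is at least each of $kh^2$, $\sqrt n\,h\log^{C_2}n$ and $\sqrt k\log^{2C_2}n$. The exponent is thus at least $4\Xi(h)$ in absolute value, for $c_1$ small and $C_2$ large. Sum over the at most $n$ values of $R$ and apply Markov's inequality. Outside an event of negligible probability, the $z'$ with $|R|\ge k^{-1/4}\log^{C_2}n$ make a negligible contribution to $e^{\ell(\theta,y)}$, for all such $\theta$ and all $y$. At a relevant pair $e^{\ell(\theta,y)}\ge n^{-C}$ by \eqref{rel}, and \eqref{R2} follows.

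By \eqref{grad} and \eqref{R2}, Lemma~\ref{lem.geo} applies with $G\lesssim n^{1/4}\min(1,g/\sqrt k)^{1/2}$. Therefore we may take
\[
b_\bk\lesssim\max_{g\ge1}\ g^{-1}n^{d/4}\min(1,g/\sqrt k)^{d/4}\le n^{d/4}k^{-\min(d,4)/8}.
\]
Multiplying by $W_\bk\le Ck^{-1/2}$ and summing over $k\le n$ proves \eqref{goal}.

\subsection{Conclusion}

For $C$ large, all $M_\bk$ are at most $n^C$ with probability tending to one. By \eqref{goal}, $\E^*\min(M_\bk,n^C)\le1+Cb_\bk\log n$. Also $\sum_\bk W_\bk\le Cn^{r/2}$ and $r/2\le\kappa-1+\varepsilon_*$. Markov's inequality and \eqref{split} complete the proof.\qed

\section{Proof of Proposition~\ref{prop.low}}\label{app.low}

\subsection{Notation}

All extra classes will be taken inside $V=C_1$. Set
\[
J=\log\log n,\quad\bar a=e^{-J},\quad k=\bar a|V|,\quad K=rk,\quad H=KJ,\quad\epsilon=J^{-1/3},\quad\eta=J^{-1/8}.
\]
For $1\le q,l\le r$, let $E_{ql}=1$ if $q+l\le r+1$ and $E_{ql}=-1$ otherwise. This matrix is symmetric, and its row sums $r+2-2q$ are distinct. Put $E_{0l}=E_{q0}=E_{00}=0$.

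A \emph{labeling} is a map $\sigma:V\to\{0,\dots,r\}$. Its support $\{\sigma\ne0\}$ has size $|\sigma|$, and $d(\cdot,\cdot)$ is the Hamming distance. Let $D(\sigma)$ be the array equal to $\mu E_{\sigma_i\sigma_j}$ on $V\times V$ and to zero elsewhere. Here $\mu^2=2vH/K^2$ for directed graphs and $\mu^2=4vH/K^2$ for undirected ones, with $v=\pi_{11}^*(1-\pi^*_{11})$. In both cases $\|D(\sigma)\|^2=2H|\sigma|(|\sigma|-1)/K^2$.

Let $\nu$ be the uniform distribution on the parameters $\vartheta=(a,t,G,h)$ such that
\begin{gather*}
a_q\in[\bar a,\bar a+\bar a^2]\quad(1\le q\le r),\qquad t\in[1-\eta,1+\eta]\cap n^{-2}\mathbb Z,\\
G_{11}=1,\quad G_{ql}\in[E_{ql},E_{ql}+\bar a]\ \text{ otherwise},\qquad h_b^\pm\in[0,\sqrt{\mu/n}\,]^r\quad(b\le Q^*).
\end{gather*}
For undirected graphs, $G$ is symmetric and $h^+=h^-$. Put $a_0=1-\sum_{q\ge1}a_q$ and $P_a(\sigma)=\prod_{i\in V}a_{\sigma_i}$. Let $u_i=(\1_{\{\sigma_i=q\}}-a_q)_{1\le q\le r}$ for $i\in V$, and $u_i=0$ otherwise. With $M=t\mu G$, define
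\[
\Delta_{ij}(\vartheta,\sigma)=u_i\cdot Mu_j+u_i\cdot h^+_{z_j^*}+u_j\cdot h^-_{z_i^*}.
\]
Splitting the first class in proportions $a$ and using the connectivities $p+\Delta$ defines an element of $\Theta_Q$ for large $n$. Hence $\log U_n(Q)\ge\ell(\sigma,X)$ for every $\sigma$, where
\[
\ell(\sigma,X)=\log\ \max_\vartheta\sum_{\tau:\,d(\tau,\sigma)\le\epsilon K}P_a(\tau)\,\cR(\Delta(\vartheta,\tau)).
\]
Whenever $|\sigma|\le2K$, the definitions give
\begin{equation}\label{basic}
\|\Delta\|_\infty\le C\mu,\qquad\|\Delta-tD(\sigma)\|+\|\partial_t\Delta-D(\sigma)\|\le C\sqrt{\bar aH},\qquad\log P_a(\sigma)=-J|\sigma|+O(K).
\end{equation}

Fix a partition $V=V_1\cup V_2$ with $|V_2|=\lfloor\bar a|V|\rfloor$. Call $\sigma$ \emph{balanced} for $a$ if, in each of $V_1$ and $V_2$, every label count is within $\sqrt n\log n$ of its mean under $P_a$. This fails with negligible probability. In a balanced labeling every nonzero label occurs $k(1+O(\bar a))$ times.

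\subsection{Nearby labelings determine the same parameter}

\begin{lem}\label{lem.ident}
For $\sigma$ balanced for $a$, there is an event $\mathcal T(\vartheta,\sigma)$ whose complement has negligible probability under $P_{\Delta(\vartheta,\sigma)}$, with the following property. If $\mathcal T(\vartheta,\sigma)$ and $\mathcal T(\vartheta',\sigma')$ both occur and $d(\sigma,\sigma')\le\epsilon K$, then
\begin{equation}\label{cell}
|a-a'|\lesssim n^{-1/2},\qquad|M-M'|+|h-h'|\lesssim n^{-1}.
\end{equation}
\end{lem}
Up to logarithmic factors, the ranges of $a$, $M$ and $h$ are $1$, $n^{-1/2}$ and $n^{-3/4}$. For given $\vartheta$, the set of $\vartheta'$ satisfying \eqref{cell} therefore has $\nu$-measure $\lesssim n^{-\kappa}$.

\begin{proof}
\emph{A common estimate of the labels.} Let $\sigma^\circ=\sigma\1_{V_1}$, and
\[
F(\tau)=\ip{D(\tau)}Y-\tfrac12\|D(\tau)\|^2-J|\tau| .
\]
Let $\widehat\sigma$ maximize $F$ among the $\tau$ supported in $V_1$ with $d(\tau,\sigma^\circ)\le3\epsilon K$, ties being broken by a fixed order. It depends only on $\sigma^\circ$ and on the edges inside $V_1$. We show that, outside an event of negligible probability,
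\begin{equation}\label{close}
d(\widehat\sigma,\sigma^\circ)\le\epsilon K .
\end{equation}
Suppose $\tau$ is obtained from $\sigma^\circ$ by adding $x_+K$ vertices to the support, removing $x_-K$, and relabeling $x_0K$ inside it. Since the rows of $E$ are distinct,
\[
\|D(\tau)-D(\sigma^\circ)\|^2\ge(4x_++4x_-+cx_0)H-o(\epsilon H).
\]
Also $\|\Delta-tD(\sigma^\circ)\|\le C\sqrt{\bar aH}$ and $\ip{D(\tau)-D(\sigma^\circ)}{D(\sigma^\circ)}=O(\epsilon H)$. The mean of $F(\tau)-F(\sigma^\circ)$ is thus at most
\[
-(3x_++x_-+cx_0)H+o(\epsilon H).
\]
Let $\tau^-$ be $\tau$ with the added vertices reset to zero. There are $e^{O(K)}$ possible $\tau^-$, and $\|D(\tau^-)-D(\sigma^\circ)\|^2=O(\epsilon H)$. For given $x_+$ there are at most $e^{x_+H+O(K)}$ possible $\tau$, and $\|D(\tau)-D(\tau^-)\|^2\le(4+o(1))x_+H$. Note that $K=o(\epsilon H)$. Bernstein's inequality, applied to the two differences, shows that with probability at least $1-e^{-K}$, for all $\tau$,
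\[
\ip{D(\tau)-D(\sigma^\circ)}{Y-\Delta}\le\sqrt8\,x_+H+o(\epsilon H).
\]
As $\sqrt8<3$, we get $F(\tau)<F(\sigma^\circ)$ whenever $x_++x_-+x_0\ge\epsilon$. This proves \eqref{close}.

If \eqref{close} holds for both $\sigma$ and $\sigma'$, and $d(\sigma,\sigma')\le\epsilon K$, then each maximizer is feasible in the other problem. So the two maximizers coincide.

\emph{Moments on $V_2$.} Let $\xi_0=0$, $\xi_1=1/(2r)$ and $\xi_l=1/r$ for $l\ge2$. The numbers $\sum_lE_{ql}\xi_l$, $0\le q\le r$, are distinct and lie in $(-1,1)$. For $i\in V_2$ and $0\le s\le2r+1$, put
\[
\phi_s(i)=\prod_{j\in V_1}\Big(1+\mathrm i\,s\,\frac{\xi_{\widehat\sigma_j}}{\mu k}\,Y_{ij}\Big),\qquad \mathrm i^2=-1 .
\]
These variables are bounded, because $K/(\mu k)^2=O(1/J)$. Given the edges inside $V_1$ they are independent. Write $\Delta_{ql}$ for the value of $\Delta$ between vertices of $V$ with labels $q$ and $l$. If $\sigma_i=q$, the conditional mean of $\phi_s(i)$ is $y_q^s+O(1/k)$, where
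\[
y_q=\exp\Big(\frac{\mathrm i}{\mu k}\sum_{j\in V_1}\xi_{\widehat\sigma_j}\Delta_{q\sigma_j}\Big)=\exp\Big(\mathrm i\sum_lE_{ql}\xi_l\Big)+o(1).
\]
Write $\operatorname{av}$ for an average. By Hoeffding's inequality and balance, $\operatorname{av}_{i\in V_2}\phi_s(i)\1_{\{\sigma_i=q\}}$ is within $\lesssim n^{-1/2}$ of $a_qy_q^s$. The edges inside $V_2$, and those between $V_2$ and the other true classes, are independent of the $\phi_s(i)$. Apply Hoeffding's inequality to them, and use $\|\Delta\|_\infty\lesssim n^{-1/2}$. Outside an event of negligible probability, for all $s,s'$ and $b\ge2$,
\begin{align}
\Big|\operatorname*{av}_{i\in V_2}\phi_s(i)-\sum_qa_qy_q^s\Big|&\lesssim n^{-1/2},\label{m1}\\
\Big|\operatorname*{av}_{i\ne j\in V_2}\phi_s(i)\phi_{s'}(j)Y_{ij}-\sum_{q,l}a_qa_ly_q^sy_l^{s'}\Delta_{ql}\Big|&\lesssim n^{-1},\label{m2}\\
\Big|\operatorname*{av}_{i\in V_2,\,j\in C_b}\phi_s(i)Y_{ij}-\sum_qa_qy_q^s\Delta_{q,C_b}\Big|&\lesssim n^{-1},\label{m3}
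\end{align}
and the analogue of \eqref{m3} holds for $Y_{ji}$. Here $\Delta_{q,C_b}$ is the value of $\Delta$ from label $q$ to $C_b$. Let $\mathcal T$ be the event that these bounds and \eqref{close} hold.

\emph{Inversion.} This step is a stable version of the Vandermonde argument by which \citet{CDP} prove identifiability. Under the hypotheses of the lemma, the averages are the same for $(\vartheta,\sigma)$ and $(\vartheta',\sigma')$. By \eqref{m1}, the measures $\sum a_q\delta_{y_q}$ and $\sum a'_q\delta_{y'_q}$ have the same moments up to order $2r+1$, within $\lesssim n^{-1/2}$. Integrating the polynomial $(y-y_q')\prod_{l\ne q}(y-y_l)(y-y_l')$ gives $|y_q-y_q'|\lesssim n^{-1/2}$. The Vandermonde matrix of the $y_q$ has a bounded inverse, so $|a-a'|\lesssim n^{-1/2}$. The same inversion in \eqref{m2} and \eqref{m3} shows that the block values of $\Delta$ and $\Delta'$ differ by $\lesssim1/n$. Finally
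\[
M_{ql}=\Delta_{ql}-\Delta_{q0}-\Delta_{0l}+\Delta_{00},\qquad h^+_{1,q}=\sum_{l=0}^ra_l(\Delta_{ql}-\Delta_{0l}),\qquad h^+_{b,q}=\Delta_{q,C_b}-\Delta_{0,C_b},
\]
and similarly for $h^-$. This gives \eqref{cell}.
\end{proof}

\subsection{Variation of $\ell$ with the signal}

\begin{lem}\label{lem.rough}
Let $\sigma$ be balanced. Under $P_{\Delta(\vartheta,\sigma)}$, outside an event of negligible probability, $\ell(\sigma,X)=(t^2-1+O(\sqrt\epsilon))H$.
\end{lem}
\begin{proof}
Let $d(\tau,\sigma)\le\epsilon K$, let $\vartheta'$ be arbitrary and put $\Delta'=\Delta(\vartheta',\tau)$. By \eqref{basic}, $\|\Delta'-t'D(\sigma)\|\le C\sqrt{\epsilon H}$. By \eqref{expand}, the mean of $\log\{P_{a'}(\tau)\cR(\Delta')\}$ is $(2tt'-t'^2-1+O(\sqrt\epsilon))H$.

Its random part is $t'\ip{D(\sigma)}{Y-\Delta}$ plus a linear form with coefficients of norm $O(\sqrt{\epsilon H})$. These coefficients are constant on the boundedly many blocks defined by $(z^*,\sigma,\tau)$. There are $e^{O(\epsilon H)}$ labelings $\tau$. By Hoeffding's inequality, outside an event of negligible probability, the first term is $O(\sqrt H\log n)$ and the sum of $Y-\Delta$ over any such block of $N$ pairs is $O(\sqrt{NH})$. The random part is then $O(\sqrt\epsilon H)$, uniformly in $(\vartheta',\tau)$. It remains to sum over $\tau$ and maximize over $t'$.
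\end{proof}

Couple all the distributions $P_\Delta$ by $X^\Delta_e=\1\{\mathsf U_e\le p_e+\Delta_e\}$, with independent uniform variables $\mathsf U_e$.

\begin{lem}\label{lem.incr}
Let $\sigma$ be balanced, $\|\Delta^1\|_\infty,\|\Delta^2\|_\infty\le C\mu$, and $\delta=\Delta^2-\Delta^1$. Outside an event of negligible probability,
\[
\ell(\sigma,X^{\Delta^2})-\ell(\sigma,X^{\Delta^1})=\ip{D(\sigma)}\delta+o\big(1+\sqrt H\|\delta\|\big),
\]
with bounds that are uniform in $\sigma,\Delta^1,\Delta^2$.
\end{lem}
\begin{proof}
The function $\ell(\sigma,\cdot)$ extends to a convex function on $\R^\cE$. At $X^{\Delta^1}$ it has a subgradient which is an average of the slopes $\lambda$ of arrays $\Delta(\vartheta',\tau)$ with $d(\tau,\sigma)\le\epsilon K$. By \eqref{basic}, this subgradient is $D(\sigma)/v+g$, where $\|g\|=o(\sqrt H)$ and $\|g\|_\infty\le C\mu$. With $Z=X^{\Delta^2}-X^{\Delta^1}$, the increment is at least $\ip{D(\sigma)}Z+\sum_eg_eZ_e$.

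The first term is a sum of independent variables with mean $\ip{D(\sigma)}\delta$. Given $X^{\Delta^1}$, the array $g$ is fixed, and the $Z_e$ are independent and nonzero with probability at most $C|\delta_e|$. The conditional mean of the second term is therefore $O(\|g\|\|\delta\|)$. Both terms have summands bounded by $C\mu$, and (conditional) variance at most $C\mu\sqrt H\|\delta\|$. Bernstein's inequality with $u=\log^2n$ gives the lower bound, since $\mu\log^2n\to0$. Exchanging $\Delta^1$ and $\Delta^2$ gives the upper bound.
\end{proof}

\subsection{First moment}

Let $x=(\kappa-1)\log n-C_3\log\log n$ for a large constant $C_3$, and $I=[x,x+J]$. For balanced $\sigma$ let $\mathcal A(\vartheta,\sigma)=\mathcal T(\vartheta,\sigma)\cap\{\ell(\sigma,X)\in I\}$, and otherwise let $\mathcal A(\vartheta,\sigma)$ be empty. Define
\[
\mathcal N=\int\sum_\sigma P_a(\sigma)\,\cR(\Delta(\vartheta,\sigma))\,\1_{\mathcal A(\vartheta,\sigma)}\ \nu(d\vartheta),\qquad\mathfrak p=\frac J{4\eta H}\ \ge\ \frac1n .
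\]
If $\mathcal N>0$ then $U_n(Q)\ge e^x$. So it suffices to prove that $P^*(\mathcal N>0)\to1$.

Fix a balanced $\sigma$ and all parameters but $t$, and write $\ell_t=\ell(\sigma,X^{\Delta(\vartheta,\sigma)})$. There are at most $n^2$ values of $t$. By Lemma~\ref{lem.incr} and \eqref{basic}, outside an event of negligible probability,
\[
\ell_{t_2}-\ell_{t_1}=(2+o(1))H(t_2-t_1)+o(1)\qquad\text{for all }t_1,t_2 .
\]
Since $\sqrt\epsilon=o(\eta)$, Lemma~\ref{lem.rough} shows that $\ell_t$ goes from below $-\eta H$ to above $\eta H$. It therefore crosses $I$, and the proportion of values $t$ with $\ell_t\in I$ is $(1+o(1))\mathfrak p$. A change of measure and Lemma~\ref{lem.ident} give
\begin{equation}\label{first}
\E^*\mathcal N=(1+o(1))\,\mathfrak p .
\end{equation}

\subsection{Second moment}

The quantity $\E^*\mathcal N^2$ is the average of $\E^*[\cR\cR'\1_{\mathcal A\cap\mathcal A'}]$ over two independent draws $(\vartheta,\sigma)$ and $(\vartheta',\sigma')$ from $\nu(d\vartheta)P_a(\sigma)$. Only balanced labelings contribute. Let $\chi K$ be the size of the intersection of their supports.

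\paragraph{First case: $d(\sigma,\sigma')\le\epsilon K$.}
Fix $(\vartheta,\sigma)$ and $X\in\mathcal A$. By Lemma~\ref{lem.ident}, $\vartheta'$ is confined to a set of $\nu$-measure $\lesssim n^{-\kappa}$. For each $\vartheta'$, the sum of $P_{a'}(\sigma')\cR'$ over these $\sigma'$ is at most $e^{\ell(\sigma,X)}\le e^{x+J}$. The contribution is $\lesssim n^{-\kappa}e^{x+J}\E^*\mathcal N$, which is $o(\mathfrak p^2)$ for $C_3$ large.

\paragraph{Second case: $d(\sigma,\sigma')>\epsilon K$ and $\chi\ge\epsilon$.}
Let $\varrho$ be the positive part of $\ip{D(\sigma)}{D(\sigma')}/(2H)$, so that $\varrho\le\chi^2$. Put $s=1/(1+\varrho)$. By \eqref{expand} and \eqref{basic},
\[
\log\E^*(\cR\cR')^s\le\{(s^2-s)(t^2+t'^2)+2s^2tt'\varrho\}H+O(K)\le O(K),
\]
because $t^2+t'^2\ge2tt'$ and $s^2(1+\varrho)=s$. On $\mathcal A$ one has $\cR\le e^{x+J}/P_a(\sigma)=e^{H+O(K)}$, and likewise for $\cR'$ on $\mathcal A'$. Hence
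\[
\E^*[\cR\cR'\1_{\mathcal A\cap\mathcal A'}]\le\exp\Big\{\frac{2\varrho}{1+\varrho}H+O(K)\Big\}.
\]
Given $\sigma$, a prescribed value of $\chi$ has probability at most $2^{|\sigma|}(2r\bar a)^{\chi K}\le e^{-\chi H+O(K)}$. We claim that
\begin{equation}\label{margin}
\chi-\frac{2\varrho}{1+\varrho}\ge c\epsilon^2 .
\end{equation}
The left side is at least $\chi(1-\chi)^2/(1+\chi^2)$, which is enough if $\chi\le1-\epsilon/4$. Otherwise, at least $\epsilon K/3$ vertices $i$ of the common support have $\sigma_i\ne\sigma_i'$. For such an $i$, the sums of $E_{\sigma_i\sigma_j}$ and of $E_{\sigma_i'\sigma_j'}$ over the common support differ by at least $2k-O(\epsilon K)$, since the row sums of $E$ are distinct. So $D(\sigma)$ and $D(\sigma')$ have opposite signs on at least $c\epsilon K^2$ pairs. Then $\varrho\le\chi^2-c\epsilon$,' which again gives \eqref{margin}.

The contribution of this case is at most $2K\exp\{-c\epsilon^2H+O(K)\}$. It is negligible because $\epsilon^2J\to\infty$.

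\paragraph{Third case: $\chi<\epsilon$.}
One has
\[
\E^*[\cR\cR'\1_{\mathcal A\cap\mathcal A'}]=\E^*[\cR\cR']\;P_{\Delta''}(\mathcal A\cap\mathcal A'),
\]
where the slope $\lambda$ of $\Delta''$ is the sum of those of $\Delta$ and $\Delta'$. Fix everything but $(t,t')$. The derivatives of $\Delta''$ in $t$ and $t'$ are within $o(\sqrt H)$ of $D(\sigma)$ and $D(\sigma')$ respectively, and $\ip{D(\sigma)}{D(\sigma')}=o(H)$. Apply Lemma~\ref{lem.incr} to all pairs of grid points. Outside an event of negligible probability, a move $\mathbf d\in\R^2$ of $(t,t')$ changes the vector
\[
\big(\ell(\sigma,X^{\Delta''}),\ \ell(\sigma',X^{\Delta''})\big)\qquad\text{by}\qquad2H\mathbf d+o(1+H|\mathbf d|).
\]
The points at which this vector belongs to $I^2$ thus lie in a square of side $(1+o(1))J/(2H)$. So the average of $P_{\Delta''}(\mathcal A\cap\mathcal A')$ over $(t,t')$ is at most $(1+o(1))\mathfrak p^2$.

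By \eqref{two}, it remains to control $\max_{t,t'}\ip\Delta{\Delta'}$. Let $S=\sum_iu_i(u_i')^t$. Balance gives $|\sum_iu_i|+|\sum_iu_i'|\le C\sqrt n\log n$. It also shows that $S_{ql}$ is the number of vertices with labels $(q,l)$, up to $O(\bar aK)$. In particular $|S|\le C\epsilon K$. Expand the scalar product, using $n|h|^2\le C\mu$. The missing diagonal terms amount to at most $C\mu^2(|S|+\bar aK)$, and $\mu^2\bar aK\to0$. This gives
\[
\max_{t,t'}\ip\Delta{\Delta'}\le C(\mu|S|+\mu^2|S|^2)+o(1).
\]
Under $P_a\otimes P_{a'}$, each entry of $S$ is a sum of independent centered variables bounded by $1$, with variance at most $C\bar aK$. For $0\le s\le C\epsilon K$, concavity gives $\log\{1+s/(C\bar aK)\}\ge csJ/(\epsilon K)$. By Bennett's inequality,
\[
P\big(\mu|S|\ge u,\ |S|\le C\epsilon K\big)\le Ce^{-cu^2/\epsilon}\qquad\text{for all }u\ge0 .
\]
Since $\epsilon\to0$, the expectation of $\max_{t,t'}\E^*[\cR\cR']$ restricted to the present case is at most $1+o(1)$. The contribution is therefore at most $(1+o(1))\mathfrak p^2$.

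\subsection{Conclusion}

The three cases give $\E^*\mathcal N^2\le(1+o(1))\mathfrak p^2$. With \eqref{first} and the Cauchy--Schwarz inequality,
\[
P^*(\mathcal N>0)\ge(\E^*\mathcal N)^2/\E^*\mathcal N^2\longrightarrow1 .
\]
Thus $U_n(Q)\ge n^{\kappa-1}\log^{-C_3}n$ with probability tending to one.\qed

\end{document}
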